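\documentclass[10pt]{amsart}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{The Independence Number of Egerv\'ary Graphs and a Conjecture of Kayll and Larson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph with a perfect matching is an \textit{Egerv\'ary graph} (or a \textit{Birkhoff--von Neumann graph}) if each of its fractional perfect matchings is a convex combination of perfect matchings. Kayll and Larson conjectured that the independence number $\alpha$ of such a graph is the sum of the independence numbers of the parts of a Deming decomposition. For a graph with $n$ vertices and $r$ Deming subgraphs this says that $\alpha=n/2-r$. The conjecture is false: there is a counterexample with $16$ vertices, and $\alpha$ can be as small as $n/2-\frac12\sqrt{rn}$. Up to a constant factor this is the worst case, as every Egerv\'ary graph satisfies $\alpha\geq n/2-4\sqrt{2rn}$. It follows that the maximum independent set problem for these graphs has a polynomial-time approximation scheme, and can be solved exactly in time $2^{O(\sqrt n)}$.
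\end{abstract}

\maketitle

\section{Introduction}

A graph is \textit{matchable} if it has a perfect matching. An independent set in a matchable graph contains at most half of the vertices, and the matchable graphs in which half is attained can be recognized efficiently \cite{Deme}. Kayll and Larson \cite{KaylLars} proposed a formula for the independence number in a larger class, the graphs for which the Birkhoff--von Neumann theorem holds. It will be shown that their formula fails, and the order of its largest possible error will be determined.

Graphs are finite and simple. For a graph $G$, the order is $n=n(G)$, the independence number is $\alpha=\alpha(G)$, and the matching number is $\mu=\mu(G)$. For $S\subseteq V(G)$, the set of vertices with a neighbor in $S$ is $N(S)$, and the subgraph induced on $S$ is $G[S]$. A \textit{K\"onig--Egerv\'ary graph} (or \textit{KE graph}) is a graph with $\alpha+\mu=n$. So a matchable graph is KE exactly when $\alpha=n/2$. The graph with no vertices is regarded as matchable and KE.

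A \textit{fractional perfect matching} assigns non-negative weights to the edges so that the weights at each vertex sum to $1$. By a theorem of Balinski \cite{Bali}, the support of an extreme fractional perfect matching is a spanning subgraph whose components are single edges and odd cycles. A matchable graph is an \textit{Egerv\'ary graph} if no spanning subgraph of this kind contains an odd cycle. Equivalently, every fractional perfect matching is a convex combination of perfect matchings. Matchable KE graphs and $K_4$ are examples.

An \textit{even subdivision} of a graph is obtained by replacing each edge with a path of odd length. Let $T$ be the graph consisting of two disjoint triangles joined by an edge. Kayll and Larson used an algorithm of Deming \cite{Deme} to obtain the following decomposition.

\begin{thm}\label{t:deming} (Kayll \& Larson, \cite{KaylLars})
The vertex set of a matchable graph can be partitioned into sets inducing matchable subgraphs $G_1,\ldots,G_r$ and $R$ such that
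\begin{enumerate}
\item each $G_j$ is spanned by an even subdivision of $K_4$ or of $T$,
\item $\alpha(G_j)=\mu(G_j)-1$ for each $j$, and
\item $R$ is a KE graph.
\end{enumerate}
\end{thm}

Such a partition is a \textit{Deming decomposition}, and $G_1,\ldots,G_r$ are its \textit{Deming subgraphs}. The independence numbers of the parts sum to $n/2-r$, so $\alpha\leq n/2-r$.

\begin{conj}\label{c:KL} (Kayll \& Larson, \cite{KaylLars})
If $G_1,\ldots,G_r,R$ is a Deming decomposition of an Egerv\'ary graph $G$, then
\[
\alpha(G)=\alpha(G_1)+\cdots+\alpha(G_r)+\alpha(R).
\]
\end{conj}

The conjecture predicts that $n/2-\alpha=r$. The main result is that the largest value of $n/2-\alpha$ has order $\sqrt{rn}$.

\begin{thm}\label{t:main}
\mbox{}
\begin{enumerate}
\item For every $r\geq 1$ and every even $k\geq 2$, there is an Egerv\'ary graph of order $n=rk^2$ which has $r$ Deming subgraphs in each of its Deming decompositions, and for which
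\[
\alpha=\frac n2-\frac12\sqrt{rn}.
\]
\item If an Egerv\'ary graph of order $n$ has a Deming decomposition with $r$ Deming subgraphs, then
\[
\alpha\geq \frac n2-4\sqrt{2rn}.
\]
\end{enumerate}
\end{thm}

For $k\geq4$ the graphs in (1) are counterexamples to Conjecture \ref{c:KL}.

Egerv\'ary graphs were characterized by Balas \cite{Bala} in 1981. In 2004 de Carvalho, Lucchesi and Murty \cite{CLM} related them to solid bricks. The closest earlier results on the independence number concern graphs with no two disjoint odd cycles. Artmann, Weismantel and Zenklusen \cite{AWZ} showed that $\alpha$ can be computed in polynomial time for those graphs. Esperet and Stehl\'ik \cite{EspeSteh} showed that a quadrangulation of the projective plane can be made bipartite by deleting about $\sqrt n$ vertices, which gives a bound like (2), with a better constant, in that case. The graphs used for (1) are known projective grids, which appear in their paper. The proof of (2) uses no embedding. It also cannot proceed by making the graph bipartite: an example in Section \ref{s:bound} has $r=1$ and about $n/6$ disjoint odd cycles.

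\section{A Family of Counterexamples}\label{s:examples}

Let $k\geq 2$ be even, and write $i^*=k+1-i$. Start with the $k\times k$ grid, whose vertices are the pairs $(i,j)$ with $1\leq i,j\leq k$. Join each boundary vertex $(i,j)$ to the opposite boundary vertex $(i^*,j^*)$ by an \textit{antipodal edge}. The resulting graph is $Q_k$. So $Q_2=K_4$, and $Q_4$ is shown in Figure \ref{f:grid}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \t in {1,2,3,4} {\draw (1,\t)--(4,\t); \draw (\t,1)--(\t,4);}
\foreach \x in {1,2,3,4} \foreach \y in {1,2,3,4}
  \draw[fill=white] (\x,\y) circle (3pt);
\foreach \x/\y in {1/2,1/4,2/3,3/4,3/1,4/2}
  \draw[fill=black] (\x,\y) circle (3pt);
\foreach \y/\s in {1/a,2/b,3/c,4/d} \draw (0.6,\y) node {$\s$};
\foreach \y/\s in {4/a,3/b,2/c,1/d} \draw (4.4,\y) node {$\s$};
\foreach \x/\s in {2/e,3/f} \draw (\x,4.4) node {$\s$};
\foreach \x/\s in {3/e,2/f} \draw (\x,0.6) node {$\s$};
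\end{tikzpicture}
\end{center}
\caption{The graph $Q_4$, where two vertices with the same label are adjacent. The six black vertices form a maximum independent set. Conjecture \ref{c:KL} predicts seven.}
\label{f:grid}
\end{figure}

The next two lemmas record properties of these grids (compare \cite{EspeSteh}). Proofs are included for completeness.

\begin{lem}\label{l:odd}
The graph $Q_k$ is matchable and has no two disjoint odd cycles.
\end{lem}

\begin{proof}
Each row is a path with an even number of vertices, so $Q_k$ is matchable. Draw the grid symmetrically inside a disk and identify opposite points of the boundary of the disk. The antipodal edges can be drawn radially, each crossing the boundary once. This embeds $Q_k$ in the projective plane.

A grid edge changes the parity of $i+j$, and an antipodal edge does not. So every cycle has an even number of grid edges. An odd cycle therefore has an odd number of antipodal edges, and is non-contractible. Any two non-contractible closed curves in the projective plane meet.
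\end{proof}

\begin{lem}\label{l:alpha}
$\alpha(Q_k)=(k^2-k)/2$.
\end{lem}

\begin{proof}
Delete the $k$ vertices $(i,i)$. No grid edge joins a vertex with $i<j$ to a vertex with $i>j$, while every remaining antipodal edge does. Color the first set by the parity of $i+j$, and the second by the parity of $i+j+1$. This is a proper $2$-coloring, so $\alpha(Q_k)\geq (k^2-k)/2$.

Suppose that $I$ is an independent set with $|I|>\frac k2(k-1)$. For $1\leq i\leq k/2$, rows $i$ and $i^*$, together with two antipodal edges, form a cycle of length $2k$. These $k/2$ cycles partition the vertices. So one of them, say the one containing row $i$, has $k$ vertices in $I$, and each of its edges has exactly one end in $I$. The same argument gives a column $j$ each of whose edges has exactly one end in $I$.

Go along row $i$ from $(i,j)$ to $(i,k)$, along the antipodal edge to $(i^*,1)$, along row $i^*$ to $(i^*,j)$, and back to $(i,j)$ along column $j$. Each edge of this cycle has exactly one end in $I$. But its length is
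\[
(k-j)+1+(j-1)+(i^*-i)=2k+1-2i,
\]
which is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Let $G$ be the disjoint union of $r$ copies of $Q_k$. Then $G$ is matchable, and $\alpha(G)=n/2-rk/2=n/2-\frac12\sqrt{rn}$.

Consider a spanning subgraph whose components are single edges and odd cycles. The number of these cycles in any one copy of $Q_k$ is even, since $k^2$ is even, and is at most one, by Lemma \ref{l:odd}. So there are none, and $G$ is Egerv\'ary.

A Deming subgraph is connected and contains an odd cycle. So, in any Deming decomposition, each Deming subgraph lies in one copy of $Q_k$, and no copy contains two. A copy containing none would be a component of the matchable KE graph $R$, which is impossible as $\alpha(Q_k)<k^2/2$. Thus there are exactly $r$ Deming subgraphs.
\end{proof}

\section{A Square-Root Bound}\label{s:bound}

A graph is \textit{independence irreducible} if $|N(I)|>|I|$ for every non-empty independent set $I$. An independent set is \textit{critical} if it maximizes $|I|-|N(I)|$ among all independent sets, the empty set included. The following theorem reduces the problem to the irreducible case.

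\begin{thm}\label{t:larson} (Larson, \cite{Lars07,Lars11})
Let $I$ be a critical independent set of maximum cardinality in a graph $G$, and let $X=I\cup N(I)$. Then $G-X$ is independence irreducible, and $\alpha(G)=\alpha(G[X])+\alpha(G-X)$. Such a set $I$ can be found in polynomial time.
\end{thm}

Let $M$ be a perfect matching of a graph $G$. The vertex matched to $v$ is $v'$, and $S'=\{v':v\in S\}$. Define a digraph $D$ on $V(G)$, with an arc $u\to v$ whenever $uv'$ is an edge that is not in $M$. Then $u\to v$ is an arc if, and only if, $v'\to u'$ is an arc, and both come from the same edge of $G$. So a directed walk $P$ from $u$ to $v$ has a mirror image $P'$ from $v'$ to $u'$. A set $U$ is \textit{closed} if $U'=U$. An \textit{obstruction} is a non-empty closed set $U$ for which $D[U]$ is strongly connected.

The digraph $D$ is the implication digraph of a $2$-satisfiability problem. Part (1) of the next lemma is the criterion of Aspvall, Plass and Tarjan \cite{APT} for that problem, and is a form of the characterization of KE graphs due to Deming \cite{Deme} and Sterboul \cite{Ster}.

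\begin{lem}\label{l:digraph}
If $M$ is a perfect matching of a graph $G$, then
\begin{enumerate}
\item for a closed set $U$, the graph $G[U]$ is KE if, and only if, $U$ contains no obstruction, and
\item if $G$ is connected and independence irreducible, then $V(G)$ is an obstruction.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a non-empty closed set, and let $C$ be a strong component of $D[U]$ which no arc of $D[U]$ leaves. If $w\in U$ is adjacent to $u\in C$, then either $w'=u$ or $u\to w'$ is an arc. In both cases $w\in C'$. So the set of neighbors of $C$ in $G[U]$ is exactly $C'$. Since $C'$ is also a strong component of $D[U]$, there are two possibilities. Either $C=C'$, and $C$ is an obstruction; or $C\cap C'=\emptyset$, and $C$ is independent.

If $U$ contains no obstruction, the second possibility holds. By induction, $U\setminus(C\cup C')$ has an independent set containing half of its vertices. Adding $C$ to it shows that $G[U]$ is KE. Conversely, let $J\subseteq U$ be independent with $|J|=|U|/2$. Then $J$ contains exactly one of $v$ and $v'$ for each $v\in U$, so no arc of $D[U]$ leaves $J$. An obstruction in $U$ would meet $J$, and so would be contained in $J$. This is impossible, as an obstruction contains both ends of an edge of $M$. This proves (1).

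For (2), take $U=V(G)$. The second possibility would give a non-empty independent set $C$ with $|N(C)|=|C|$. So $C$ is an obstruction and $N(C)=C$. Since $G$ is connected, $C=V(G)$, proving (2).
\end{proof}

The Egerv\'ary property is used through the next lemma.

\begin{lem}\label{l:intersect}
If $M$ is a perfect matching of a connected, independence irreducible Egerv\'ary graph, then any two obstructions intersect.
\end{lem}

\begin{proof}
Suppose that $U_1$ and $U_2$ are disjoint obstructions. By Lemma \ref{l:digraph}, $D$ is strongly connected. Let $P$ be a shortest directed path from $U_1$ to $U_2$, with ends $u\in U_1$ and $v\in U_2$. Its only vertex in $U_1$ is $u$. Let $P_1$ be a directed path from $u'$ to $u$ in $D[U_1]$, and let $P_2$ be a directed path from $v$ to $v'$ in $D[U_2]$. Then $P$, $P_2$, $P'$ and $P_1$, in this order, form a closed directed walk $W$. Writing $\chi$ for incidence vectors, put
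\[
x=\chi_M+\varepsilon\sum_{a\to b}\bigl(\chi_{ab'}-\chi_{bb'}\bigr),
\]
where the sum is over the arcs of $W$, with multiplicity. Only edges of $M$ lose weight, so $x\geq0$ for small $\varepsilon>0$. The term for $a\to b$ adds $\varepsilon$ to the total weight at $a$, subtracts $\varepsilon$ at $b$, and changes no other total. These changes cancel around $W$. Thus $x$ is a fractional perfect matching.

Let $S=U_1\setminus\{u\}$, a set of odd cardinality. If $a\to b$ is an arc of $P_1$, then $a\neq u$ and $b\neq u'$, so both ends of $ab'$ are in $S$. If $a\to b$ is an arc of $P$ or $P_2$, then $a\notin S$ and $b'\notin U_1$, so neither end of $ab'$ is in $S$. The arcs of $P'$ give the same edges as those of $P$. So the only edge leaving $S$ which can have positive weight is $uu'$. Its weight is less than $1$, because the last arc of $P_1$ enters $u$.

Every perfect matching has an edge leaving $S$. So $x$ is not a convex combination of perfect matchings, contradicting the fact that the graph is Egerv\'ary.
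\end{proof}

When any two obstructions intersect, deleting one of them destroys all of them. If no obstruction is small, then eight small distance layers can be deleted instead. Deleting a small distance layer is a familiar device for graphs without short odd cycles \cite{GKL}. Here the distances are directed, and the point is that a bounded number of layers suffices.

\begin{lem}\label{l:layers}
Let $M$ be a perfect matching of a graph $G$ of order $n$. If any two obstructions intersect, then $G$ has an independent set of cardinality at least $n/2-4\sqrt{2n}$, and one can be found in polynomial time.
\end{lem}

\begin{proof}
Suppose that a set $Z$ meets every obstruction. By Lemma \ref{l:digraph}, $G-(Z\cup Z')$ is a matchable KE graph, so it has an independent set of cardinality at least $n/2-|Z|$. It is enough, then, to find such a set with $|Z|\leq\sqrt{32n}$.

Let $d(u,v)$ be the distance from $u$ to $v$ in $D$. Taking mirror images shows that $d(u,v)=d(v',u')$. If there is no obstruction, take $Z=\emptyset$. Otherwise
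\[
L=\min_v\,\bigl(d(v,v')+d(v',v)\bigr)
\]
is finite. Let $W$ be a closed directed walk of length $L$ through some pair $v,v'$. The walk $W'$ also passes through $v$, so $V(W)\cup V(W)'$ is an obstruction. Every obstruction meets this one and is closed. Thus $V(W)$, which has at most $L$ vertices, meets every obstruction.

A second set will now be constructed. List the $L$ vertices of $W$ in order, with repetitions, and cut the list into four blocks, each having at most $\lceil L/4\rceil$ consecutive terms. Let $B$ be any of the eight sets given by these blocks and their mirror images. For $y,z\in B$, one of $d(y,z)$ and $d(z,y)$ is at most $\lceil L/4\rceil-1<L/4$. Put
\[
S_B=\{y\in B: d(y,y')\geq L/2\}.
\]
Then
\begin{equation}\label{e:far}
d(z,y')>L/4\qquad\text{for all } y,z\in S_B.
\end{equation}
Indeed, $d(z,y')=d(y,z')$, so it may be assumed that $d(y,z)<L/4$. Then \eqref{e:far} follows from $L/2\leq d(y,y')\leq d(y,z)+d(z,y')$.

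For $0\leq i\leq\lfloor L/4\rfloor$, consider the layer of vertices whose distance from $S_B$ is exactly $i$. Along a directed path from $S_B$ to $S_B'$, this distance starts at $0$, increases by at most $1$ at each step and, by \eqref{e:far}, ends above $L/4$. So the path meets every layer. The layers are disjoint, and there are more than $L/4$ of them. Thus a smallest layer $Z_B$ has at most $4n/L$ vertices. (If $S_B$ is empty, so is $Z_B$.)

Let $U$ be an obstruction. It contains a vertex $w$ of $W$, and also $w'$. By the definition of $L$, some $y\in\{w,w'\}$ satisfies $d(y,y')\geq L/2$. So $y\in S_B$ for one of the eight sets $B$. There is a directed path from $y$ to $y'$ in $D[U]$, and this path meets $Z_B$. Thus the union of the eight sets $Z_B$ meets every obstruction, and it has at most $32n/L$ vertices.

The smaller of the two sets has at most $\min\{L,32n/L\}\leq\sqrt{32n}$ vertices, as required. Both are found by computing distances in $D$. The independent set is then found by the induction in Lemma \ref{l:digraph}.
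\end{proof}

It remains to connect the decompositions in Theorems \ref{t:deming} and \ref{t:larson}. The following observation is standard.

\begin{lem}\label{l:support}
Let $x$ be a fractional perfect matching of a graph $G$, and let $F$ be a connected non-bipartite subgraph all of whose edges have positive weight. Every independent set $I$ satisfies $|N(I)|\geq|I|$ and, if equality holds, then $F$ is disjoint from $I\cup N(I)$. In particular, if $F$ is spanning, then $G$ is independence irreducible.
\end{lem}

\begin{proof}
The edges between $I$ and $N(I)$ have total weight $|I|$, so $|N(I)|\geq|I|$. If equality holds, these edges carry all of the weight at the vertices of $I\cup N(I)$. So, if the connected graph $F$ met this set, each of its edges would join $I$ to $N(I)$, and $F$ would be bipartite.
\end{proof}

\begin{lem}\label{l:components}
Let $G$ be an Egerv\'ary graph, let $X$ be as in Theorem \ref{t:larson}, and let $H_1,\ldots,H_s$ be the components of $G-X$. Then
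\begin{enumerate}
\item each $H_i$ is an independence irreducible Egerv\'ary graph,
\item $\alpha(G)=|X|/2+\alpha(H_1)+\cdots+\alpha(H_s)$, and
\item every Deming decomposition of $G$ has exactly $s$ Deming subgraphs.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=I\cup N(I)$, where $I$ is critical. Comparison with the empty set gives $|I|\geq|N(I)|$. So $|I|=|N(I)|$, and every perfect matching of $G$ matches $I$ onto $N(I)$. It therefore restricts to perfect matchings of $G[X]$ and of each $H_i$. A spanning subgraph of $H_i$ consisting of single edges and odd cycles can be extended to one of $G$ by adding matching edges, so $H_i$ is Egerv\'ary. As a component of an independence irreducible graph it is independence irreducible, proving (1). Since $\alpha(G[X])=|I|=|X|/2$, Theorem \ref{t:larson} gives (2).

Let $G_1,\ldots,G_r,R$ be a Deming decomposition, and let $M$ be a union of perfect matchings of its parts. Let $F_j$ be an even subdivision of $K_4$ or $T$ which spans $G_j$. It is connected and non-bipartite, and it has a fractional perfect matching which is positive on every edge. For $K_4$, use the weights $\frac13,\frac23,\ldots,\frac13$ along each of the six paths. For $T$, use $\frac12$ on each edge of the connecting path, and $\frac14,\frac34,\ldots,\frac14$ around each cycle, starting at its vertex of degree three.

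Lemma \ref{l:support}, applied to $G_j$, shows that $G_j$ is independence irreducible. So $V(G_j)$ is an obstruction, by Lemma \ref{l:digraph}. Now extend the weights on $F_j$ to $G$ using the edges of $M$ outside $G_j$. Lemma \ref{l:support}, applied to $G$, shows that $G_j$ is disjoint from $X$. Thus each $G_j$ lies in some $H_i$. By Lemma \ref{l:intersect}, no $H_i$ contains two of them. If some $H_i$ contained none, then the obstruction $V(H_i)$ would lie in the KE graph $R$, contradicting Lemma \ref{l:digraph}. So $r=s$, proving (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
By Lemma \ref{l:components}, $G-X$ has $r$ components $H_1,\ldots,H_r$. Let $n_i$ be the order of $H_i$. Lemmas \ref{l:intersect} and \ref{l:layers} apply to each $H_i$. So
\begin{equation}\label{e:sum}
\frac n2-\alpha(G)=\sum_{i=1}^r\Bigl(\frac{n_i}2-\alpha(H_i)\Bigr)
\leq\sum_{i=1}^r4\sqrt{2n_i}\leq4\sqrt{2rn},
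\end{equation}
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

The example mentioned in the introduction is as follows. For odd $m\geq3$, join the vertices of an $m$-cycle to the larger side of $K_{m,m-1}$ by $m$ disjoint edges, called spokes. This graph is matchable, has order $3m-1$, and contains $(m-1)/2$ disjoint $5$-cycles. In every fractional perfect matching the spokes have total weight $1$. So a spanning subgraph consisting of single edges and odd cycles uses one or two spokes, and does not contain the $m$-cycle. Every other odd cycle uses at least two spokes. Thus the subgraph has at most one odd cycle and, by parity, none; the graph is Egerv\'ary. Weight $(m-1)/(2m)$ on the $m$-cycle and $1/m$ on all other edges is a fractional perfect matching. So the graph is independence irreducible by Lemma \ref{l:support}, and $r=1$ by Lemma \ref{l:components}.

\section{An application: Computing the Independence Number}\label{s:algorithms}

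Conjecture \ref{c:KL} would have given a polynomial-time algorithm for the independence number of an Egerv\'ary graph. Whether such an algorithm exists is not decided here. The bound above does give a subexponential algorithm, when it is combined with the following result.

\begin{thm}\label{t:fpt} (Lokshtanov, Narayanaswamy, Raman, Ramanujan \& Saurabh, \cite{LNRRS})
There is an algorithm which, given a graph and an integer $t\geq0$, finds a vertex cover of cardinality at most $\mu+t$, or reports that there is none, in time $2.3146^{\,t}\,n^{O(1)}$.
\end{thm}

\begin{cor}
Given an Egerv\'ary graph $G$ of order $n$,
\begin{enumerate}
\item a maximum independent set can be found in time $2^{O(\sqrt n)}$,
\item for each fixed $\varepsilon>0$, an independent set of cardinality at least $(1-\varepsilon)\alpha(G)$ can be found in polynomial time, and
\item whether $G$ satisfies the equation in Conjecture \ref{c:KL} can be decided in polynomial time.
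\end{enumerate}
\end{cor}

\begin{proof}
Find the set $I$ of Theorem \ref{t:larson} and the components $H_i$ of $G-X$, of orders $n_i$. By Lemma \ref{l:components}, $I$ together with a maximum independent set of each $H_i$ is a maximum independent set of $G$. Let $t_i=n_i/2-\alpha(H_i)$. A minimum vertex cover of $H_i$ has cardinality $\mu(H_i)+t_i$, and $1\leq t_i\leq4\sqrt{2n_i}$ by Lemmas \ref{l:digraph}, \ref{l:intersect} and \ref{l:layers}. Applying Theorem \ref{t:fpt} to each $H_i$ with $t=1,2,\ldots$, until a cover is found, proves (1).

If $n_i\leq128/\varepsilon^2$, find a maximum independent set of $H_i$ by exhaustive search. Otherwise, Lemma \ref{l:layers} gives an independent set of cardinality at least $(1-\varepsilon)n_i/2$. Since $\alpha(H_i)\leq n_i/2$, this proves (2).

By \eqref{e:sum}, $\alpha(G)=n/2-r$ if, and only if, every $t_i$ equals $1$. Theorem \ref{t:fpt}, with $t=1$, decides this, proving (3).
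\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
S. Artmann, R. Weismantel and R. Zenklusen,
A strongly polynomial algorithm for bimodular integer linear programming,
\emph{Proceedings of the 49th ACM Symposium on Theory of Computing} (2017) 1206--1219.

\bibitem{APT}
B. Aspvall, M. F. Plass and R. E. Tarjan,
A linear-time algorithm for testing the truth of certain quantified Boolean formulas,
\emph{Information Processing Letters} 8 (1979) 121--123.

\bibitem{Bala}
E. Balas,
Integer and fractional matchings,
\emph{Annals of Discrete Mathematics} 11 (1981) 1--13.

\bibitem{Bali}
M. L. Balinski,
Integer programming: methods, uses, computation,
\emph{Management Science} 12 (1965) 253--313.

\bibitem{CLM}
M. H. de Carvalho, C. L. Lucchesi and U. S. R. Murty,
The perfect matching polytope and solid bricks,
\emph{Journal of Combinatorial Theory, Series B} 92 (2004) 319--324.

\bibitem{Deme}
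R. W. Deming,
Independence numbers of graphs---an extension of the Koenig--Egervary theorem,
\emph{Discrete Mathematics} 27 (1979) 23--33.

\bibitem{EspeSteh}
L. Esperet and M. Stehl\'ik,
The width of quadrangulations of the projective plane,
\emph{Journal of Graph Theory} 89 (2018) 76--88.

\bibitem{GKL}
E. Gy\H{o}ri, A. V. Kostochka and T. \L uczak,
Graphs without short odd cycles are nearly bipartite,
\emph{Discrete Mathematics} 163 (1997) 279--284.

\bibitem{KaylLars}
P. M. Kayll and C. E. Larson,
Egerv\'ary graphs: Deming decompositions and independence,
arXiv preprint, 2022.

\bibitem{Lars07}
C. E. Larson,
A note on critical independence reductions,
\emph{Bulletin of the Institute of Combinatorics and its Applications} 51 (2007) 34--46.

\bibitem{Lars11}
C. E. Larson,
The critical independence number and an independence decomposition,
\emph{European Journal of Combinatorics} 32 (2011) 294--300.

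\bibitem{LNRRS}
D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan and S. Saurabh,
Faster parameterized algorithms using linear programming,
\emph{ACM Transactions on Algorithms} 11 (2014), Article 15.

\bibitem{Ster}
F. Sterboul,
A characterization of the graphs in which the transversal number equals the matching number,
\emph{Journal of Combinatorial Theory, Series B} 27 (1979) 228--229.

\end{thebibliography}
\end{document}
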